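\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Weyl laws at the Landau levels]{Weyl laws at the Landau levels for non self-adjoint perturbations of magnetic Schrödinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic Schrödinger operators, complex potentials, Landau levels, Weyl law, Lieb-Thirring sums.}
\subjclass[2020]{Primary: 35P20; Secondary: 47A55, 47B80.}

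\begin{document}

\begin{abstract}
Let $H_0$ be the Schrödinger operator with constant magnetic field in dimension $2d$ or $2d+1$, and let $V$ be a complex potential behaving at infinity like $v(x/|x|)|x|^{-m}$. We find the asymptotic distribution of the discrete eigenvalues of $H_0+V+W$ around every Landau level, for almost every $W$ in an ensemble of arbitrarily small real Schwartz potentials. All $m>0$ are covered in even dimensions and all $m\neq2$ in odd dimensions, with no condition on the size or the phase of $V$. The term $W$ cannot be omitted, since $H_0+V$ may have no discrete eigenvalue at all. As a consequence, we obtain the exact exponents of convergence of the Lieb-Thirring sums at the Landau levels.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $b>0$, write $X=(x_1,y_1,\dots,x_d,y_d)\in\R^{2d}$, and consider the Landau Hamiltonian
\[
H_\perp:=\sum_{i=1}^d\Big\{\big(D_{x_i}+\tfrac b2y_i\big)^2+\big(D_{y_i}-\tfrac b2x_i\big)^2\Big\},\qquad D:=-i\partial .
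\]
Its eigenvalues are the Landau levels $\Lambda_j=b(d+2j)$, $j\ge0$. The kernel of the corresponding projection $p_j$ satisfies
\begin{equation}\label{kernel}
|p_j(X,Y)|\le C_je^{-c|X-Y|^2},\qquad p_j(X,X)=\varrho_j:=\binom{j+d-1}{d-1}\Big(\frac b{2\pi}\Big)^d .
\end{equation}
We work in $L^2(\R^n)$ in two situations. If $n=2d$, then $x=X$ and $H_0:=H_\perp$. If $n=2d+1$, then $x=(X,s)$ and $H_0:=H_\perp+D_s^2$, whose spectrum is $[\Lambda_0,\infty)$ with the $\Lambda_j$ as thresholds.

Throughout, $V\in L^\infty(\R^n;\C)$ satisfies
\begin{equation}\label{hypV}
V(x)=V_\infty(x)+O(|x|^{-m-\sigma}),\quad |x|\to\infty,\qquad V_\infty(x):=|x|^{-m}v(x/|x|),
\end{equation}
where $m>0$, $0<\sigma\le1$, and $v:\mathbb S^{n-1}\to\C$ is H\"older continuous of order $\sigma$. Such a potential is relatively compact, so the spectrum of $H_0+V$ outside $\sigma(H_0)$ is discrete. We denote it by $\sigma_d$ and count its points with algebraic multiplicity. The problem is to find how many eigenvalues approach a Landau level, and from which directions.

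For real potentials the answer is classical. See Raikov \cite{Ra} and Ivrii \cite{Iv}, and Sobolev \cite{So} and Tamura \cite{Ta} for the bottom of the spectrum in dimension three. For complex potentials, Sambou \cite{Sa1} proved Lieb-Thirring type inequalities, using tools from \cite{BGK,DHK,Han}. They bound the rate of accumulation from above. Bounds on the location of individual eigenvalues are given in \cite{CK}. Existence of infinitely many non-real eigenvalues was proved in \cite{Sa2,Sa3}, with asymptotics in even dimensions, for complex multiples of a potential of fixed sign and under a restriction on the coupling constant. The eigenvalues then gather around one half-line. We know of no earlier asymptotic result at the Landau levels when the phase of $V$ varies.

There is an obstruction to such a result. For $V=(x_1+iy_1)\langle x\rangle^{-m-1}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, the discrete spectrum is empty (see subsection 2.3). We show that this behaviour is exceptional. Choose $0\le\varphi\in C_0^\infty((-1,1)^n)$ with $\sum_{l\in\Z^n}\varphi(x-l)=1$, and put
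\begin{equation}\label{defW}
W(x):=\sum_{l\in\Z^n}c_l\,g_l\,\varphi(x-l).
\end{equation}
Here the $g_l$ are independent real standard Gaussian variables, and the $c_l>0$ satisfy
\begin{equation}\label{hypc}
c_l=O(\langle l\rangle^{-M})\ \text{ for all }M,\qquad \log(1/c_l)=O(\langle l\rangle^{\eps})\ \text{ for all }\eps>0 .
\end{equation}
An example is $c_l=c\,e^{-\log^2\langle l\rangle}$, with $c>0$ as small as one likes. Almost surely $W$ is a real Schwartz function, so $V+W$ satisfies \eqref{hypV} with the same $V_\infty$. We prove that, for every $V$, the eigenvalues of
\[
H:=H_0+V+W
\]
almost surely have an explicit limiting distribution determined by $V_\infty$.

That small random perturbations restore Weyl's law for semiclassical or high energy problems was discovered by Hager \cite{Hag} and developed in \cite{HS,Sj,BS}. For Toeplitz quantizations see \cite{CZ,Ol,Be}. The work closest to ours is Sj\"ostrand's \cite{Sj}, and we follow its general plan: bound a determinant from above for all perturbations, bound it from below for one special perturbation, and conclude by subharmonicity. In \cite{Sj} the special perturbation is built using the symmetry $P(x,-\xi)=P(x,\xi)$ of the symbol. That assumption cannot be dropped there in general, and a magnetic field violates it. Moreover, our eigenvalues converge to the essential spectrum, and in odd dimensions to thresholds embedded in it.

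We use two other constructions. The first places real barriers along a sparse mesh, so that Dirichlet bracketing becomes available for complex potentials. The second applies when $n=2d+1$ and $m>2$, where such barriers would be too expensive. It modifies the potential on a thin set of field lines, so that the effective Toeplitz symbol has no zeros.

The results are stated in section 2. Section 3 contains estimates on heat semigroups. In section 4 we reduce the theorems to deterministic bounds on determinants. These bounds are proved in section 5 for even $n$ and for $m<2$, and in section 6 for odd $n$ and $m>2$.

\section{Main Results}

For $E\in\sigma(H_0)$, let $\mathcal O:=\C\setminus\{0\}$ if $n=2d$. If $n=2d+1$, let $\mathcal O:=\C\setminus[0,\infty)$ when $E=\Lambda_0$, and $\mathcal O:=\C\setminus\R$ when $E>\Lambda_0$. We say that \emph{$H$ obeys the Weyl law at $E$ with exponent $\gamma$ and measure $\mu$} if
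\begin{equation}\label{weyl}
\lim_{t\searrow0}\,t^{\gamma}\sum_{\lambda\in\sigma_d(H)}\psi\Big(\frac{\lambda-E}t\Big)=\int\psi\,d\mu
\end{equation}
for all continuous $\psi$ with compact support in $\mathcal O$. We assume \eqref{hypV}--\eqref{hypc} in all statements.

\subsection{The $(2d+1)$-dimensional case}

\begin{theo}\label{thodd}
Let $n=2d+1$ and $m\ne2$. Almost surely, $H$ obeys the Weyl law at every Landau level $\Lambda_j$, with the following exponent and measure.

\textup{(i)} If $m<2$, then
\[
\gamma=\frac nm-\frac12,\qquad \int\psi\,d\mu=\frac{\varrho_j}{2\pi}\int_{\R^n}\int_\R\psi\big(\xi^2+V_\infty(x)\big)\,d\xi\,dx .
\]

\textup{(ii)} If $m>2$, put $w(X):=\int_\R V_\infty(X,s)\,ds$. Then
\[
\gamma=\frac d{m-1},\qquad \int\psi\,d\mu=\varrho_j\int_{\{\re w<0\}}\psi\Big(-\frac{w(X)^2}4\Big)\,dX .
\]
\end{theo}

For slower decay there is also a law between the Landau levels.

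\begin{theo}\label{threg}
Let $n=2d+1$, $m<1$, and let $E>\Lambda_0$ be different from the Landau levels. Almost surely, $H$ obeys the Weyl law at $E$ with $\gamma=n/m-1$ and
\[
\int\psi\,d\mu=\sum_{\Lambda_j<E}\frac{\varrho_j}{2\pi\sqrt{E-\Lambda_j}}\int_{\R^n}\int_\R\psi\big(e+V_\infty(x)\big)\,de\,dx .
\]
\end{theo}

Hence, if $m<1$ and $v$ is not real, then almost surely every point of $[\Lambda_0,\infty)$ is a limit of non-real eigenvalues. Our methods do not cover the Landau levels for $n=2d+1$ and $m=2$.

\subsection{The $2d$-dimensional case}

\begin{theo}\label{theven}
Let $n=2d$ and $m>0$. Almost surely, $H$ obeys the Weyl law at every Landau level $\Lambda_j$, with
\[
\gamma=\frac{2d}m,\qquad \int\psi\,d\mu=\varrho_j\int_{\R^{2d}}\psi\big(V_\infty(X)\big)\,dX .
\]
\end{theo}

\subsection{Consequences for Lieb-Thirring sums}

In Theorems \ref{thodd} and \ref{theven} the measure $\mu$ is homogeneous of degree $-\gamma$, so it does not charge circles centred at $0$. Summing \eqref{weyl} over dyadic annuli gives the following.

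\begin{cor}\label{cor}
In the setting of Theorem \ref{thodd} or \ref{theven}, let $\Sigma\subset\mathcal O$ be a closed sector with its vertex $0$ removed, such that $\mu(\partial\Sigma\cap\mathcal O)=0$. If $n=2d$ one may take $\Sigma=\mathcal O$. Almost surely,
\[
\#\{\lambda\in\sigma_d(H)\cap(\Lambda_j+\Sigma):t<|\lambda-\Lambda_j|<b\}=t^{-\gamma}\big(\mu\{z\in\Sigma:|z|>1\}+o(1)\big).
\]
If $\mu(\Sigma)>0$, the sum of $|\lambda-\Lambda_j|^p$ over the eigenvalues in $\Lambda_j+\Sigma$ with $|\lambda-\Lambda_j|<b$ is finite if and only if $p>\gamma$.
\end{cor}

For $n=2d$, \cite[Theorem 2.2]{Sa1} gives convergence when $p>2d/m$ and $p\ge2[d/2]+2$. Corollary \ref{cor} shows that, for every $v\not\equiv0$ and almost every $W$, the first condition is necessary and the second is superfluous. For $n=3$, the exponents $3/m-1/2$ and $1/(m-1)$ of the self-adjoint problem are also those of non-tangential sequences of complex eigenvalues.

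The theorems are false for $W=0$, by a rotation argument like the one in \cite{Ch}. Let $V=(x_1+iy_1)\langle x\rangle^{-m-1}$ and $\lambda\notin\sigma(H_0)$. Rotations of the $(x_1,y_1)$-plane commute with $H_0$. Hence the compact operator $V(H_0-\lambda)^{-1}$ is unitarily equivalent to its multiples by all numbers $e^{i\theta}$, and its spectrum is $\{0\}$. Thus $\sigma_d(H_0+V)=\emptyset$, although $\mu\ne0$ in each theorem.

\section{Estimates of the heat semigroups}

For a compact operator, $\|\cdot\|_q^q$ is the sum of the $q$-th powers of its singular values. We always take $q=2/\kappa$ with an integer $\kappa\ge2$. For a non-empty compact set $\Gamma$, let $[\Gamma]$ be the number of closed unit lattice cubes that meet $\Gamma$. The first lemma is related to \cite{HKNSV}. What we need is linear growth in $[\Gamma]$, for complex potentials.

\begin{lem}\label{lemS}
For $i=1,2$, let $H_i$ be the Dirichlet realization of $H_0+U_i$ on an open set $O_i$, where $|U_i|\le K$. Extend $e^{-\tau H_i}$ by zero to $L^2(\R^n)$. Then $\|\one_\Gamma e^{-\tau H_1}\|_q^q\le C[\Gamma]$. If $O_1\setminus\Gamma=O_2\setminus\Gamma$ and $U_1=U_2$ outside $\Gamma$, then
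\[
\|e^{-\tau H_1}-e^{-\tau H_2}\|_q^q\le C[\Gamma].
\]
The constant depends only on $n$, $\tau$, $K$ and $q$.
\end{lem}

\begin{proof}
Put $S_i=e^{-\tau H_i/\kappa}$ and $\rho=e^{-\dist(\cdot,\Gamma)}$, so that $\int\rho^2\le C[\Gamma]$. We use the Feynman-Kac-It\^o formula \cite{BHL}, which extends to bounded complex potentials by analyticity. It gives $|S_i(x,y)|\le Ce^{-c|x-y|^2}$. Only Brownian bridges meeting $\Gamma$ contribute to $S_1-S_2$, whence
\[
|(S_1-S_2)(x,y)|\le Ce^{-c|x-y|^2-c\dist(x,\Gamma)^2}.
\]
So, for $0\le l,l'<\kappa$, each of the operators
\[
\rho^{-l}S_i\rho^{l+1},\qquad \rho^{l+1}S_i\rho^{-l},\qquad \rho^{-l}(S_1-S_2)\rho^{-l'}
\]
has a kernel bounded by $C\rho(x)e^{-c'|x-y|^2}$. Its squared Hilbert-Schmidt norm is at most $C[\Gamma]$. The operator $\rho^\kappa S_1^\kappa$ is a product of $\kappa$ such factors, and so is each term of
\[
S_1^\kappa-S_2^\kappa=\sum_{l+l'=\kappa-1}S_1^l(S_1-S_2)S_2^{l'}.
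\]
H\"older's inequality for Schatten classes gives both claims.
\end{proof}

Let $\nu$ be the density of states measure of $H_0$:
\[
\nu=\sum_j\varrho_j\delta_{\Lambda_j}\quad(n=2d),\qquad d\nu=\sum_j\frac{\varrho_j\one_{\{e>\Lambda_j\}}}{2\pi\sqrt{e-\Lambda_j}}\,de\quad(n=2d+1).
\]
Write $\nu(e)=\nu((-\infty,e])$. For a cube $Q$ parallel to the axes, let $E_{Q,k}$ be the Dirichlet eigenvalues of $H_0$ in $Q$, and let $N_Q(e)$ count those not exceeding $e$. As the side of $Q$ tends to infinity, $N_Q(e)/|Q|\to\nu(e)$ at the continuity points of $\nu$; see \cite{CdV}.

\begin{lem}\label{lemN}
If $Q$ has side $\ell\ge1$, if $e$ stays bounded and $0<\rho\le1$, then
\[
|Q|\,\nu(e-\rho)-C_q\rho^{-q}\ell^{n-1}\le N_Q(e)\le|Q|\,\nu(e).
\]
\end{lem}

\begin{proof}
Tile a cube $Q'$ by $L^n$ translates of $Q$. They all have the same spectrum, by magnetic translations. Dirichlet bracketing gives $L^nN_Q\le N_{Q'}$. By Lemma \ref{lemS}, the difference of the semigroups with and without the inner boundaries has at most $C_q\rho^{-q}L^n\ell^{n-1}$ singular values larger than $c\rho$. The min-max principle then gives
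\[
N_{Q'}(e-\rho/2)\le L^nN_Q(e)+C_q\rho^{-q}L^n\ell^{n-1}.
\]
Divide by $L^n$ and let $L\to\infty$.
\end{proof}

\begin{lem}\label{lemF}
Let $S\ge0$ be self-adjoint, $\|U\|\le K_1$, $|\lambda|\le K_1$ and $\tau=1/(2K_1)$. Put $L=\tau(S+U-\lambda)$. Then $1-e^{-L}=L(L+3)^{-1}\Xi$, where $\Xi$ and $\Xi^{-1}$ are uniformly bounded and holomorphic in $(U,\lambda)$. In particular $\|(1-e^{-L})^{-1}\|\le C(1+\|L^{-1}\|)$ whenever $L$ is invertible.
\end{lem}

\begin{proof}
Take $\Xi=1-e^{-L}+3\int_0^1e^{-yL}dy$. Its inverse is $g(L)$, where $g(y)=y(y+3)^{-1}(1-e^{-y})^{-1}$. The function $g(y)-y(y+3)^{-1}$ is holomorphic and exponentially decreasing on the half-strip $\re y\ge-2$, $|\im y|\le2$. On the boundary of this half-strip, $\|(L-y)^{-1}\|\le1$ by the numerical range bound. So the Cauchy integral for $g(L)-L(L+3)^{-1}$ is uniformly bounded.
\end{proof}

\section{Preliminaries}

\subsection{About determinants}

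\begin{lem}\label{lemD}
Let $P$ be bounded and invertible, and let $P'=P+\mathsf X+\mathsf Y$ with $\|\mathsf X\|_q,\|\mathsf Y\|_1<\infty$. Then
\[
\log|\det(P'P^{-1})|\le q^{-1}\|\mathsf XP^{-1}\|_q^q+\|\mathsf YP^{-1}\|_1 .
\]
If $P'$ is invertible and $\|\mathsf YP^{-1}\|\le1/2$, then also
\[
\log|\det(P'P^{-1})|\ge-q^{-1}\|\mathsf XP'^{-1}\|_q^q-2\|\mathsf YP^{-1}\|_1 .
\]
\end{lem}

\begin{proof}
The first bound follows from $\log(1+y)\le y^q/q$ and the inequality
\[
|\det(1+A+B)|\le\det(1+|A|)\det(1+|B|)
\]
of \cite{SS}. For the second, write $P'P^{-1}=(1-\mathsf XP'^{-1})^{-1}(1+\mathsf YP^{-1})$.
\end{proof}

We shall also use that multiplicities of holomorphic Fredholm families are unchanged under multiplication by invertible holomorphic families and under the exchange of $1+AB$ with $1+BA$, and that they equal the orders of the zeros of the determinant \cite{GS}.

\subsection{About subharmonic functions}

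\begin{lem}\label{lemG}
Let $u\le0$ be subharmonic in $\{|\zeta|<2\}$, let $|\zeta_0|=1$, and let $g$ be a real standard Gaussian variable. For $0<\delta\le1/4$,
\[
\mathbb E\big[\one_{\{|g|\le\delta^{-1/2}\}}|u(\delta g)|\big]\le C\log(1/\delta)\,|u(\zeta_0)| .
\]
\end{lem}

\begin{proof}
By the Riesz decomposition, it suffices to consider the cases where $-u$ is a positive harmonic function or the Green function with pole at a point $\zeta_1$. If $u$ is harmonic in $\{|\zeta|<3/2\}$, use Harnack's inequality. Otherwise $|\zeta_1|<3/2$. Then $|u(\zeta_0)|\ge c$ and $|u(\zeta)|\le\log(4/|\zeta-\zeta_1|)$, which gives the claim.
\end{proof}

\begin{lem}\label{lemC}
Let $\Omega$ be a disc, and let $t$ tend to $0$ along a sequence. Suppose that $u_t\le t^{-C}$ is subharmonic in $\Omega$, that $\|v_t\|_{L^1(\Omega)}\le t^{-C}$, and that $\Delta v_t$ is a measure of bounded total variation on $\Omega$. Suppose also that $u_t-v_t\to0$ in measure, and that $\int_{\Omega\setminus S_t}(u_t-v_t)_+$ is bounded for some sets $S_t$ of area $O(t^a)$, $a>0$. Then $u_t-v_t\to0$ in $L^1_{\rm loc}(\Omega)$.
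\end{lem}

\begin{proof}
Write $v_t=\pi_t+h_t$, where $\pi_t$ is the logarithmic potential of $(2\pi)^{-1}\Delta v_t$ and $h_t$ is harmonic. The $\pi_t$ are precompact in $L^1(\Omega)$, and $h_t=O(t^{-C})$ locally. Hence the subharmonic functions $(u_t-h_t)_+$ are locally $O(t^{-C})$, and they have bounded integral outside $S_t$. Their $p$-th powers are therefore bounded in $L^1_{\rm loc}$ for small $p>0$.

A non-negative subharmonic function is controlled locally by its $L^p$ mean, for any $p>0$ \cite[Theorem 9.20]{GT}. So the $u_t-h_t$ are locally bounded above. No subsequence of them tends locally uniformly to $-\infty$, because $u_t-h_t-\pi_t\to0$ in measure. Thus they are precompact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}, and the lemma follows.
\end{proof}

\subsection{About the random potential}

Let $\mathcal P_K$ be the set of potentials with $|V|\le K$ and $|V-V_\infty|\le K|x|^{-m-\sigma}$ for $|x|\ge1$. We call $U=\sum u_l\varphi(\cdot-l)$ \emph{admissible} if the $u_l$ are real, $|u_l|\le t^{-C}$, and $u_l=0$ for $|l|>t^{-C}$. From now on
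\[
\lambda=E+tz,\qquad N=t^{-\gamma},\qquad \zeta\cdot U=\zeta_1U_1+\zeta_2U_2 .
\]

\begin{prop}\label{prop}
Suppose that for every $K$ and every open disc $\Omega$ with $\overline\Omega\subset\mathcal O$ there are $a,C>0$ with the following property. For small $t$ there exist a set $S_t\subset\Omega$ of area $O(t^a)$, functions $\Phi_t$ and $e_t\ge0$ on $\Omega$, and holomorphic functions $D_t(V,\cdot)$ on $\Omega$, depending measurably on $V\in\mathcal P_K$, such that:
\begin{enumerate}
\item[(D1)] The zeros of $D_t(V,\cdot)$ are, with multiplicities, the $z$ with $\lambda\in\sigma_d(H_0+V)$, and $\log|D_t|\le t^{-C}$.
\item[(D2)] $\|\Phi_t\|_{L^1}\le t^{-C}$ and $\int_{\Omega\setminus S_t}e_t\le Ct^aN$. The measures $(2\pi N)^{-1}\Delta\Phi_t$ have bounded total variation and converge vaguely to $\mu$ on $\Omega$.
\item[(D3)] For each $z\in\Omega\setminus S_t$ there are admissible $U_1,U_2$, independent of $V$, with the following property. For each $V\in\mathcal P_K$ there is a holomorphic function $f$ on $\{|\zeta_1|,|\zeta_2|<2\}$, equal to $D_t(V+\zeta\cdot U,z)$ whenever $V+\zeta\cdot U\in\mathcal P_K$, such that
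\[
\log|f|\le\Phi_t(z)+e_t(z),\qquad \log|f(1,i)|\ge\Phi_t(z)-e_t(z).
\]
\end{enumerate}
Then \eqref{weyl} holds almost surely.
\end{prop}

\begin{proof}
It suffices to argue on the event $\mathcal A=\{V+W\in\mathcal P_{K-1}\}$ and in one disc $\Omega$. Put $u_t=N^{-1}\log|D_t(V+W,\cdot)|$, $v_t=N^{-1}\Phi_t$ and $\delta=\exp(-t^{-a/4})$.

Fix $z\notin S_t$. By \eqref{hypc}, the coefficients of $U_1$ and $U_2$ satisfy $\delta^2\sum_l(u_{1,l}^2+u_{2,l}^2)c_l^{-2}\le1$ for small $t$. Comparing covariances, we can realize $W$ as
\[
W=W'+\delta g'U_1+\delta g''U_2,
\]
where $W',g',g''$ are independent and $g',g''$ are standard Gaussian variables. If $\mathcal A$ occurs and $|g'|,|g''|\le\delta^{-1/2}$, then $V+W'\in\mathcal P_K$.

Condition on $W'$, and let $f$ be the function given by (D3) for $V+W'$. Apply Lemma \ref{lemG} to $\log|f|-\Phi_t(z)-e_t(z)$ in each variable in turn. This gives
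\[
\mathbb E\big[\one_{\mathcal A}\min(|u_t(z)-v_t(z)|,1)\big]\le Ct^{-a/2}N^{-1}e_t(z)+C\delta .
\]
The integral of the left side over $\Omega$ is thus $O(t^{a/2})$, which is summable along $t_k=e^{-\sqrt k}$. So $u_{t_k}-v_{t_k}\to0$ in measure, almost surely on $\mathcal A$. Moreover $u_t-v_t\le e_t/N$ outside $S_t$, by (D3) at $\zeta=0$.

Lemma \ref{lemC} now shows that $(2\pi)^{-1}\Delta u_{t_k}\to\mu$, which is \eqref{weyl} along $t_k$. Since $t_{k+1}/t_k\to1$ and $\psi$ is uniformly continuous, \eqref{weyl} follows.
\end{proof}

In the next two sections $K$ and $\Omega$ are fixed and $t$ is small. All estimates are uniform in $V\in\mathcal P_K$, $z$ and $\zeta$. The exponents in bounds of the form $t^{-C}$ do not depend on $q$, and $q$ is chosen last.

\section{Distribution of the eigenvalues for even $n$ or $m<2$}

We treat Theorems \ref{theven}, \ref{thodd}(i) and \ref{threg} together, setting $\beta=0$, $1/2$ and $1$ respectively. In each case $m\beta<1$, and
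\begin{equation}\label{dos}
\nu(I)\le C|I|^\beta\quad\text{for intervals $I$ in a neighbourhood of $E$}.
\end{equation}
The measures $\nu_t:=t^{-\beta}\nu(E+t\,\cdot)$ converge vaguely to a measure $\nu_E$, and $\mu$ is the image of $\nu_E\otimes dx$ under $(e,x)\mapsto e+V_\infty(x)$. With $R:=t^{-1/m}$ we have $N=t^\beta R^n=R^{n-m\beta}$.

\subsection{The mesh and the special perturbation}

Fix $0<\alpha<1-m\beta$. Cut $[-1,1]^n$ into unit cubes, and cut each shell $[-2^{i+1},2^{i+1}]^n\setminus[-2^i,2^i]^n$, $i\ge0$, into cubes of side $2^{\lfloor(1-\alpha)i\rfloor}$. A cube $Q$ of this mesh has centre $x_Q$ and side $\ell_Q\asymp\langle x_Q\rangle^{1-\alpha}$. Put
\[
c_Q:=V_\infty(x_Q),\qquad \eta_Q:=C_0\langle x_Q\rangle^{-m-\alpha\sigma}.
\]
By \eqref{hypV} we can choose $C_0$ so that
\begin{equation}\label{osc}
|V-c_Q|\le\kappa_0\eta_Q\quad\text{on }Q,
\end{equation}
where $\kappa_0\le1/2$ is a small absolute constant specified below.

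Fix $\theta\in(0,1]$ with $\theta\ge\beta$ and $\theta(m+\alpha\sigma)<n$. One can take $\theta=\beta$ if $\beta>0$. Let $B=[-R',R']^n$, where $R'\asymp R^{1+\alpha'}$ is a power of $2$. Sums over $Q$ run over the cubes in $B$. If $\alpha'>0$ and then $a\in(0,\alpha'/2]$ are small enough, we have
\begin{equation}\label{budget}
\sum_Q\ell_Q^{n-1}+\sum_Q|Q|\,t^{\beta-\theta}\eta_Q^\theta+t^2|B|\lesssim t^{2a}N .
\end{equation}
Indeed, the three terms are of order at most $R'^{\,n-1+\alpha}$, $NR^{n\alpha'-\theta\alpha\sigma}$ and $Nt^{2-\beta}R^{n\alpha'}$.

Put $S_t=\{z\in\Omega:|\im z|\le t^{\alpha'/2}\}$, and let $z\notin S_t$. Outside $B/4$ we have $|V|,|c_Q|,\eta_Q\lesssim t^{1+\alpha'}$, which is much smaller than $|\im\lambda|$. Let $\varsigma_Q=\pm1$ be the sign of $\im(c_Q-\lambda)$, with $\varsigma_Q=1$ if this number vanishes. Set $\eta'_Q=\eta_Q$ for $Q\subset B/2$, and $\eta_Q'=0$ otherwise. The numbers $\hat c_Q:=c_Q+i\varsigma_Q\eta'_Q$ satisfy
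\begin{equation}\label{away}
|e+\hat c_Q-\lambda|\ge\max\big(\eta_Q,\,|e+c_Q-\lambda|\big),\qquad e\in\R .
\end{equation}

Let $\Gamma'$ be the union of the boundaries of the cubes in $B/4$, and put $L=\log^2t$ and $M=K+|E|+3$. Define
\[
U_1=M\sum_{\dist(l,\Gamma')\le L+\sqrt n}\varphi(\cdot-l),\qquad U_2=\sum_Q\varsigma_Q\eta'_Q\sum_{l\in\operatorname{int}Q}\varphi(\cdot-l).
\]
These potentials are admissible and supported in $B$. The first is a barrier, equal to $M$ within distance $L$ of $\Gamma'$. The second moves the imaginary part of the potential away from $\im\lambda$ in each cube.

\begin{lem}\label{lemwall}
For $z\notin S_t$ and $\widetilde V=V+U_1+iU_2$, we have $\|(H_0+\widetilde V-\lambda)^{-1}\|\le t^{-C}$.
\end{lem}

\begin{proof}
Let $(H_0+\widetilde V-\lambda)\psi=F$, and write $\nabla_A$ for the magnetic gradient. Put $\Theta=(L-\dist(\cdot,\Gamma'))_+$. Where $\Theta>0$ we have $\re(\widetilde V-\lambda)-|\nabla\Theta|^2\ge1$. Taking the real part of the scalar product of the equation with $e^{2\Theta}\psi$ gives
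\[
\|\nabla_A(e^\Theta\psi)\|^2+\|e^\Theta\psi\|^2\le C\|\psi\|^2+e^L\|F\|\,\|e^\Theta\psi\| .
\]
Hence, on $Z=\{\dist(\cdot,\Gamma')\le1\}$,
\begin{equation}\label{agmon}
\int_Z\big(|\psi|^2+|\nabla_A\psi|^2\big)\lesssim e^{-2L}\|\psi\|^2+\|F\|^2 .
\end{equation}

Let $\varsigma=\varsigma_Q$ on $Q\subset B/4$, and $\varsigma=-\operatorname{sign}\im z$ outside $B/4$. The function $\chi=\varsigma\min(1,\dist(\cdot,\Gamma'))$ is Lipschitz, and $\nabla\chi$ is supported in $Z$. By \eqref{osc}, $\chi\im(\widetilde V-\lambda)\ge t^C$ outside $Z$. Taking the imaginary part of the scalar product with $\chi\psi$ gives
\[
t^C\|\psi\|^2\le\|F\|\,\|\psi\|+C\int_Z\big(|\psi|^2+|\nabla_A\psi|^2\big).
\]
Since $e^{-L}=O(t^\infty)$, this and \eqref{agmon} give $\|\psi\|\le t^{-C}\|F\|$, with a larger $C$. The same argument applies to the adjoint.
\end{proof}

\subsection{Bounds on the determinant}

Let $K_1$ be a constant bounding $|\lambda|$, the $\eta_Q$, and all potentials that occur below. Put $\tau=1/(2K_1)$ and
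\[
F(U):=1-e^{-\tau(H_0+U-\lambda)} .
\]
Let $F^D(U)$ be the same operator with Dirichlet conditions on the boundaries of all cubes $Q\subset B$. It is the direct sum of blocks $F_Q(U)$ and an exterior block.

Put $V_0=V\one_{\R^n\setminus B}$. We have $\|V_0\|_\infty=o(t)$, while $\dist(\lambda,\sigma(H_0))\gtrsim t$. By Lemma \ref{lemF}, $\|F(V_0)^{-1}\|\lesssim t^{-1}$ on all of $\Omega$. Define
\[
D_t(V,z)=\det\big(F(V)F(V_0)^{-1}\big),\qquad f(\zeta)=\det\big(F(V+\zeta\cdot U)F(V_0)^{-1}\big).
\]
Lemma \ref{lemS} with $\Gamma=B$, $q=1$, and Lemma \ref{lemF} give (D1). The comparison function is
\[
\Phi_t(z)=\sum_Q\sum_k\log\left|\frac{1-e^{-\tau(E_{Q,k}+c_Q-\lambda)}}{1-e^{-\tau(E_{Q,k}-\lambda)}}\right| .
\]
With a large constant $C$, put
\[
e_t(z)=Ct^aN+C\sum_Q\Big\{|Q|\eta_Q+\sum_{E_{Q,k}\le4K_1}\log\Big(1+\frac{\eta_Q}{|E_{Q,k}+c_Q-\lambda|}\Big)\Big\}.
\]

Let $z\notin S_t$, and let $P=F^D(\widehat V)$, where $\widehat V=\hat c_Q$ on $Q\subset B$ and $\widehat V=V$ outside $B$. By \eqref{away}, the numerical range bound and Lemma \ref{lemF}, the inverses of $P$ and $F^D(V_0)$ have norm at most $t^{-C}$. We factor
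\[
f(\zeta)=\det\big(F(V+\zeta\cdot U)P^{-1}\big)\,\det\big(PF^D(V_0)^{-1}\big)\,\det\big(F^D(V_0)F(V_0)^{-1}\big).
\]

The logarithm of the modulus of the last factor is $O(t^{-Cq}\sum_Q\ell_Q^{n-1})$, by Lemmas \ref{lemS} and \ref{lemD}. For small $q$ this is $O(t^aN)$.

For the middle factor we get the sum defining $\Phi_t$, with $\hat c_Q$ in place of $c_Q$. The function $\log|1-e^{-\tau y}|-\log|y|$ is Lipschitz on the range of $y$ that occurs for $E_{Q,k}\le4K_1$. For larger $E_{Q,k}$, the replacement changes a term by $O(\eta_Qe^{-\tau E_{Q,k}})$, and $\sum_ke^{-\tau E_{Q,k}}\lesssim|Q|$. By \eqref{away}, the total change is at most a constant times the sum in $e_t(z)$.

For the first factor, let $V_\zeta=V+\zeta_2\varsigma_Q\eta_Q'$ on $Q\subset B$ and $V_\zeta=V$ outside $B$. Write $F(V+\zeta\cdot U)=P+\mathsf X+\mathsf Y$ with
\[
\mathsf X=F(V+\zeta\cdot U)-F^D(V_\zeta),\qquad \mathsf Y=F^D(V_\zeta)-P .
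\]
The two potentials in $\mathsf X$ agree at distance more than $L+2\sqrt n$ from the boundaries of the cubes. Lemma \ref{lemS} gives $\|\mathsf X\|_q^q\lesssim L^n\sum_Q\ell_Q^{n-1}$.

The operator $\mathsf Y$ is a direct sum of blocks $\mathsf Y_Q$. Since $|V_\zeta-\hat c_Q|\le4\eta_Q$ on $Q$, Duhamel's formula and Lemma \ref{lemS} give $\|\mathsf Y_Q\|\lesssim\eta_Q$ and $\|\mathsf Y_Q\|_1\lesssim|Q|\eta_Q$. The block $F_Q(\hat c_Q)$ is normal. Its inverse is bounded on the eigenspaces with $E_{Q,k}>4K_1$, and its other eigenvalues are $O(|E_{Q,k}+\hat c_Q-\lambda|^{-1})$. By \eqref{away}, $\|\mathsf YP^{-1}\|_1$ is at most a constant times the sum in $e_t(z)$.

At $\zeta=(1,i)$ we have $V_\zeta-\hat c_Q=V-c_Q$. Then, with an absolute constant $C_*$,
\[
\|\mathsf Y_Q\|\le C_*\tau\kappa_0\eta_Q,\qquad \|F_Q(\hat c_Q)^{-1}\|\le C_*(\tau\eta_Q)^{-1}.
\]
We choose $\kappa_0$ so that $\|\mathsf YP^{-1}\|\le1/2$. Also $\|F(\widetilde V)^{-1}\|\le t^{-C}$, by Lemmas \ref{lemwall} and \ref{lemF}. Lemma \ref{lemD}, with $q$ small, now gives both inequalities in (D3).

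\subsection{Proof of Theorems \ref{thodd}(i), \ref{threg} and \ref{theven}}

It remains to check (D2). The bound on $\|\Phi_t\|_{L^1}$ is clear. We discard a fixed finite number of cubes, so that $c_Q$ is small on the others. The discarded cubes contribute $O(\log(1/t))$ to $\int e_t$ and $O(1)$ to the total variation of $\Delta\Phi_t$.

By Jensen's inequality, for $y\in\C$,
\[
\int_\Omega\log\Big(1+\frac{\eta}{|y-tz|}\Big)dz\lesssim\log\Big(1+\frac{C\eta}{t+|y|}\Big),
\]
where $dz$ is the area measure. By Lemma \ref{lemN} and \eqref{dos}, for $t\le\rho\lesssim1$,
\[
\#\{k:|E_{Q,k}+c_Q-E|\le\rho\}\lesssim|Q|\rho^\beta+t^{-q}\ell_Q^{n-1}.
\]
Sum over dyadic values of $\rho$, using $\log(1+y)\lesssim y^\theta$ and $\theta\ge\beta$. With \eqref{budget} we obtain
\[
\int_\Omega e_t\lesssim t^aN+\log^2t\sum_Q\big(|Q|t^{\beta-\theta}\eta_Q^\theta+t^{-q}\ell_Q^{n-1}\big)\lesssim t^aN .
\]

The measure $(2\pi)^{-1}\Delta\Phi_t$ is the counting measure of the points $(E_{Q,k}+c_Q-E)/t$, minus that of the points $(E_{Q,k}-E)/t$. Let $\psi\in C_0^\infty(\mathcal O)$ and $c\in\{c_Q,0\}$. Integration by parts and Lemma \ref{lemN} with $\rho=t^3$ give
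\[
\sum_k\psi\Big(\frac{E_{Q,k}+c-E}t\Big)=t^\beta|Q|\int\psi\Big(e+\frac ct\Big)d\nu_t(e)+O\big(t^2|Q|+t^{-3q}\ell_Q^{n-1}\big).
\]
By \eqref{budget}, the errors add up to $o(N)$.

The integral on the right is bounded by \eqref{dos}. It vanishes unless $|c|\gtrsim t$, because $\supp\psi$ stays away from $\supp\nu_t$. So it vanishes for $c=0$, and for $c=c_Q$ only cubes with $|x_Q|\lesssim R$ contribute. Since $c_Q/t=V_\infty(x_Q/R)$, the sum of the main terms, divided by $N$, is a Riemann sum. By dominated convergence it tends to
\[
\iint\psi\big(e+V_\infty(x)\big)\,d\nu_E(e)\,dx=\int\psi\,d\mu .
\]
Taking $\psi\ge\one_\Omega$ also bounds the total variation. This proves (D2), and Proposition \ref{prop} completes the proof. \qed

\section{About the case $n=2d+1$, $m>2$}

We now prove Theorem \ref{thodd}(ii). Put $E=\Lambda_j$, $p=p_j$ and
\[
h=\sqrt t,\qquad k=h\sqrt{-z}\quad(\re k>0),\qquad R=h^{-1/(m-1)} .
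\]
Then $\lambda=\Lambda_j-k^2$ and $N=R^{2d}$. The function $w$ is homogeneous of degree $1-m$, and locally H\"older of order $\sigma$ away from $0$.

We use a second parameter $\eps=t^{a_1}$ and put $r=\eps R$. The letter $\vartheta$ denotes any quantity of the form $t^{a_0}\eps^{-C}$, where $a_0>0$ and $C$ are independent of $a_1$. Only finitely many such quantities occur, and we choose $a_1>0$ so small that all of them are $O(\eps)$. Finally, let
\[
c_*=\min\Big(\frac12,\frac{m-1}{4d}\Big),\qquad S_t=\{z\in\Omega:|\im z|\le\eps^{c_*}\}.
\]

\subsection{The special perturbation}

Let $z\notin S_t$. We assume $\im z>0$, so that $\im k\le-ch\eps^{c_*}$. If $\im z<0$, one reverses the sign of $U_2$ below.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Let $\theta:\R^{2d}\to[0,1]$ be smooth, equal to $0$ for $|X|\le1$ and to $1$ for $|X|\ge2$. In this section lattice points are written $(l,l')\in\Z^{2d}\times\Z$.

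We first put an absorbing potential around the axis:
\[
U_2=-C_0\sum_{l}\sum_{|l'|\le1/t}\chi(|l|/r)\langle(l,l')\rangle^{-m}\varphi(\cdot-(l,l')),\qquad u_2(X)=\int U_2\,ds .
\]
For $|s|\ge t^{-1}-1$ we have $|V|\lesssim t^m$, which is much smaller than $\im\lambda$. So, if $C_0$ is large,
\begin{equation}\label{absorb}
\im(V+iU_2)\le\tfrac12\im\lambda\ \text{ for }|X|\le3r,\qquad u_2\le-|w|\ \text{ for }r\le|X|\le3r .
\end{equation}

Next we raise the real part of the potential on the field lines where
\[
\mathcal I(X):=\im(2k+w(X))+u_2(X)
\]
is small. Put $u_{1,l}=h\eps^{-m}\chi(|\mathcal I(l)|/(\eps h))$ for $|l|\ge r$, and $u_{1,l}=0$ otherwise. Set
\[
U_1=\sum_l\sum_{l'=1}^{\lceil R\rceil}\frac{u_{1,l}}{\lceil R\rceil}\varphi(\cdot-(l,l')),\qquad u_1(X)=\int U_1\,ds .
\]
Thus $u_1(X)$ is a convex combination of the $u_{1,l}$ with $l$ near $X$. By \eqref{absorb}, $u_{1,l}=0$ for $|l|\le3r$. If $|l|\ge6r$ and $u_{1,l}\ne0$, then $|w(l)|\gtrsim h\eps^{c_*}$, and hence $|l|\lesssim R\eps^{-1/(4d)}$. So $U_1$ and $U_2$ are admissible.

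The compact set $\Gamma_z:=\{|X|\le6r\}\cup\supp u_1$ lies in $\{|X|\le R/\eps\}$. For fixed $l$, the set of $z\in\Omega$ with $|\im(2k+w(l))|\le5\eps h$ has area $O(\eps)$. Therefore
\begin{equation}\label{thin}
\int_{\Omega\setminus S_t}[\Gamma_z]\,dz\lesssim\eps^{2d}N+\eps\cdot\eps^{-1/2}N\lesssim\eps^{1/2}N .
\end{equation}

We introduce two symbols,
\[
\omega=1+\theta(X/r)\,\frac{w+u_1+iu_2}{2k},\qquad \omega_0=1+\theta\Big(\frac X{C_1R}\Big)\frac w{2k},
\]
where $C_1$ is so large that $|\omega_0-1|\le1/2$ for all $z\in\Omega$. They agree for $|X|\ge R/\eps$. We claim that
\begin{equation}\label{symbol}
\eps\lesssim|\omega|\lesssim\eps^{-m},\qquad |\omega(X)-\omega(Y)|\lesssim\eps^{-C}\Big(\frac{1+|X-Y|}R\Big)^\sigma .
\end{equation}
For $|X|\ge r$ we have $|w|+|u_2|\lesssim h\eps^{1-m}$, and $w/h$, $u_2/h$ satisfy the stated H\"older bound. This gives the two upper bounds.

For the lower bound, if $|X|\le2r$ then $\im(2k\omega)\le2\im k$, by \eqref{absorb}. If $|X|\ge2r$ and $|\mathcal I(X)|\ge\eps h$, then $|\im(2k\omega)|\ge\eps h$. In the remaining case $|\mathcal I(l)|\le4\eps h$ at the neighbouring lattice points. Then $u_1(X)=h\eps^{-m}$, and so $\re(2k\omega)\gtrsim h\eps^{-m}$. This proves \eqref{symbol}.

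By \eqref{kernel} and Schur's test, the H\"older bound gives $\|[p,\omega]\|=O(\vartheta)$. Writing $T_\omega=p\,\omega\,p$ on $\operatorname{Ran}p$, we get
\begin{equation}\label{toeplitz}
T_\omega^{-1}=T_{1/\omega}+O(\vartheta),\qquad \big(1+p(\omega-1)\big)^{-1}=1+p(\omega^{-1}-1)+O(\vartheta),
\end{equation}
the second identity being on $L^2(\R^{2d})$.

\subsection{Reduction to the Landau level}

As in \cite{BBR,Sa2}, we separate the singular part of the resolvent. Fix $2<m''<m'<m$, and put $\rho=\langle x\rangle^{-m'/2}$. The kernel of $(D_s^2+k^2)^{-1}$ is
\[
\frac{e^{-k|s|}e^{-k|s'|}}{2k}+r_k(s,s'),\qquad |r_k(s,s')|\le\min(|s|,|s'|).
\]
Let $(A\phi)(X,s)=\rho\,e^{-k|s|}\phi(X)$, and let $B$ be the transpose of $A$. Both are uniformly bounded, and
\[
\mathcal K:=\rho(H_0-\lambda)^{-1}\rho=(2k)^{-1}ApB+\mathcal K_{\rm reg}.
\]

As $t\to0$, $\mathcal K_{\rm reg}$ converges in norm to a compact operator, uniformly for $z\in\Omega$. Indeed, $r_k$ and the one-dimensional kernels of the levels below $\Lambda_j$ converge in Hilbert-Schmidt norm after multiplication on both sides by $\langle s\rangle^{-m''/2}$. Here we use that $\Omega$ lies in one half-plane if $j\ge1$. The operators $\langle X\rangle^{-(m'-m'')/2}p_i$ are compact. The levels above $\Lambda_j$ give a compact operator which is holomorphic near $\lambda=\Lambda_j$.

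For a potential $\mathcal U=V+\zeta\cdot U$, put $\mathcal V=\rho^{-2}\mathcal U$. We have $|\mathcal U|\lesssim\eps^{-C}\langle x\rangle^{-m}$ and $\rho^{-2}U_1=O(\vartheta)$. So $|\mathcal V|\le K_1$ for a constant $K_1$. Choose a fixed operator $A_1B_1$ of finite rank $\iota$, factored through $\C^\iota$, such that $\mathcal K_2:=\mathcal K_{\rm reg}-A_1B_1$ has norm at most $1/(2K_1)$. Define
\[
G=(1+\mathcal V\mathcal K_2)^{-1}\mathcal V,\qquad \mathbf A=(Ap,\ A_1),\qquad \mathbf B=\begin{pmatrix}(2k)^{-1}pB\\ B_1\end{pmatrix},
\]
and let $\mathbf M=1+\mathbf BG\mathbf A$ on $\operatorname{Ran}p\oplus\C^\iota$. Since $1+\mathcal V\mathcal K=(1+\mathcal V\mathcal K_2)(1+G\mathbf A\mathbf B)$, the family $\mathbf M$ fails to be invertible exactly at the eigenvalues of $H_0+\mathcal U$, with the same multiplicities. Elsewhere
\begin{equation}\label{Minv}
\mathbf M^{-1}=1-\mathbf B\big(1-\mathcal V\rho(H_0+\mathcal U-\lambda)^{-1}\rho\big)\mathcal V\mathbf A .
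\end{equation}

We have
\begin{equation}\label{BGA}
BGA=\int\mathcal U\,e^{-2k|s|}ds-(B\mathcal V)\,\mathcal K_2(1+\mathcal V\mathcal K_2)^{-1}(\mathcal VA).
\end{equation}
For $|X|\ge r$,
\begin{equation}\label{outer}
\int\mathcal U\,e^{-2k|s|}ds=w+\zeta_1u_1+\zeta_2u_2+O(h\vartheta),\qquad \int\rho^{-2}|\mathcal U|^2ds=O(h\vartheta).
\end{equation}
To see this, use \eqref{hypV}, the bound $|e^{-2k|s|}-1|\lesssim(h|s|)^{1/2}$, and the relations $hR=R^{2-m}$ and $m'<m$. The second estimate in \eqref{outer} says that $\mathcal VA\one_{\{|X|\ge r\}}$ and $\one_{\{|X|\ge r\}}B\mathcal V$ have squared norm $O(h\vartheta)$.

Insert $1=\one_{\Gamma_z}+\one_{\R^{2d}\setminus\Gamma_z}$ on both sides of \eqref{BGA}. Extending Toeplitz operators by the identity on $\C^\iota$, we obtain
\begin{equation}\label{split}
\mathbf M=T_\omega+\mathsf X+\mathsf Y,\qquad \|\mathsf X\|_q^q\lesssim t^{-Cq}[\Gamma_z],\qquad \|\mathsf Y\|=O(\vartheta).
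\end{equation}
Here $\mathsf X$ consists of the blocks involving $\C^\iota$ and of terms with a factor $p\one_{\Gamma_z}$ on the left or $\one_{\Gamma_z}p$ on the right. Its estimate follows from Lemma \ref{lemS} in dimension $2d$, because $p=e^{\Lambda_j}e^{-H_\perp}p$.

When $\mathcal U=V$, the same argument works for every $z\in\Omega$, including $S_t$. In that case one replaces $\omega$ by $1+\theta(X/r)w/(2k)$ and $\Gamma_z$ by $\{|X|\le6r\}$.

\begin{lem}\label{lemglue}
For $z\notin S_t$ and $\widetilde V=V+U_1+iU_2$, we have $\|(H_0+\widetilde V-\lambda)^{-1}\|\le t^{-C}$.
\end{lem}

\begin{proof}
Put $V_{\rm in}=\widetilde V\one_{\{|X|\le3r\}}$ and $V_{\rm out}=\theta(X/r)\widetilde V$. Let $R_{\rm in}$ and $R_{\rm out}$ be the corresponding resolvents at $\lambda$. By \eqref{absorb}, $\|R_{\rm in}\|\le2/\im\lambda$. We claim that
\begin{equation}\label{CT}
\|R_{\rm out}\|\le t^{-C},\qquad \|\one_{\{|X|\ge3r\}}R_{\rm out}\one_{\{|X|\le2r\}}\|=O(t^\infty).
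\end{equation}

To prove this, denote by a superscript $\alpha$ conjugation with $\exp(\alpha\min(|X|,3r))$, where $0\le\alpha\le R^{-1/2}$. By \eqref{kernel}, $p_i^\alpha=p_i+O(\alpha)$. With $\Pi=p_0+\dots+p_j$, the part of $(H_0-\lambda)^{-1}$ above the level $j$ is
\[
(H_0+\Lambda_{j+1}\Pi-\lambda)^{-1}(1-\Pi).
\]
It stays bounded after conjugation, since the conjugated quadratic form has real part at least $b$. So $\mathcal K_{\rm reg}^\alpha$ is bounded, and the conjugated free resolvent has norm at most $t^{-C}$.

Now $\mathcal V:=\rho^{-2}V_{\rm out}$ is $O(\vartheta)$. Therefore $G_\alpha=(1+\mathcal V\mathcal K^\alpha_{\rm reg})^{-1}\mathcal V$ is well defined, and inverting $1+\mathcal V\mathcal K^\alpha$ reduces to inverting $1+(2k)^{-1}p^\alpha BG_\alpha A$. Expanding as in \eqref{BGA} and using \eqref{outer}, we find that this operator is $1+p(\omega-1)+O(\vartheta)$. By \eqref{toeplitz} its inverse has norm $O(\eps^{-1})$. Hence $\|R^\alpha_{\rm out}\|\le t^{-C}$. Taking $\alpha=0$ and $\alpha=R^{-1/2}$ gives \eqref{CT}.

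Let $(H_0+\widetilde V-\lambda)\psi=F$. Then
\[
\psi=R_{\rm out}F-R_{\rm out}(\widetilde V-V_{\rm out})\psi=R_{\rm in}F-R_{\rm in}(\widetilde V-V_{\rm in})\psi .
\]
The first identity and \eqref{CT} give $\|\one_{\{|X|\ge3r\}}\psi\|\le t^{-C}\|F\|+O(t^\infty)\|\psi\|$. Inserting this in the second gives $\|\psi\|\le t^{-C}\|F\|$. The operator is Fredholm of index zero, so it is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{thodd}(ii)}

Let $J=p\one_{\{|X|\ge2R/\eps\}}p\oplus0$, so that $\|1-J\|_1\lesssim\eps^{-2d}N$. Put
\[
\mathbf M_0=T_{\omega_0}+J(\mathbf M-T_{\omega_0})J .
\]
Then $\mathbf M-\mathbf M_0$ is of trace class.

By \eqref{kernel}, $Jp\one_{\{|X|\le R/\eps\}}$ has norm $O(t^\infty)$. By Lemma \ref{lemS} with $q=1/2$ and interpolation, its trace norm is also $O(t^\infty)$. So \eqref{split} gives $\mathbf M_0=T_{\omega_0}+J\mathsf YJ$ up to an error $O(t^\infty)$ in trace norm. In particular
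\[
\mathbf M_0^{-1}=T_{\omega_0}^{-1}+O(\vartheta).
\]
We define $D_t(V,z)$ and $f(\zeta)$ as $\det(\mathbf M\mathbf M_0^{-1})$, for $\mathcal U=V$ and $\mathcal U=V+\zeta\cdot U$ respectively. Then (D1) holds.

Let $z\notin S_t$ and $P=T_\omega T_{\omega_0}^{-1}$. We have $\|T_\omega-T_{\omega_0}\|_1\le\varrho_j\|\omega-\omega_0\|_{L^1}\lesssim\eps^{-C}N$ and $\|\mathsf Y-J\mathsf YJ\|_1=O(\vartheta N)$. It follows that
\[
\mathbf M\mathbf M_0^{-1}=P+\mathsf X\mathbf M_0^{-1}+\mathsf Y',\qquad \|\mathsf Y'\|=O(\vartheta),\quad \|\mathsf Y'\|_1=O(\vartheta N).
\]
By \eqref{toeplitz}, $\|P^{-1}\|\lesssim\eps^{-1}$. At $\zeta=(1,i)$, Lemma \ref{lemglue} and \eqref{Minv} give $\|\mathbf M^{-1}\|\le t^{-C}$. Lemma \ref{lemD} therefore yields the two inequalities of (D3), with $\log|\det P|$ in place of $\Phi_t$ and with an error $O(t^{-Cq}[\Gamma_z]+\vartheta N)$.

It remains to compute $\det P$. The space $\R^{2d}$ is simply connected and the exterior of a ball in it is connected. So $\omega/\omega_0=e^g$ with a continuous $g$ vanishing for $|X|\ge R/\eps$. By \eqref{symbol}, the argument of $\omega$ changes by $O(1)$ over distances $\eps^CR$, and hence $|g|\lesssim\eps^{-C}$. The symbols $\omega_y=\omega_0e^{yg}$, $0\le y\le1$, satisfy \eqref{symbol} with a larger $C$. Using \eqref{toeplitz} and $\int|p(X,Y)|^2dY=\varrho_j$, we get
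\begin{align*}
\frac d{dy}\log\det\big(T_{\omega_y}T_{\omega_0}^{-1}\big)&=\iint(g\omega_y)(X)\,|p(X,Y)|^2\,\omega_y(Y)^{-1}dX\,dY+O(\vartheta N)\\
&=\varrho_j\int g\,dX+O(\vartheta N).
\end{align*}
Thus $\log|\det P|=\varrho_j\int\log|\omega/\omega_0|\,dX+O(\vartheta N)$.

Now define
\[
\Phi_t(z)=\varrho_j\int_{\R^{2d}}\log\left|\frac{1+w(X)/(2k)}{\omega_0(X)}\right|dX .
\]
By homogeneity, $\Phi_t/N$ is an integrable function of $z$ that does not depend on $t$. The denominator is holomorphic in $z$ and does not vanish. The numerator vanishes when $\sqrt{-z}=-w(X)/(2h)$. This happens only if $\re w(X)<0$, and then at $z=-w(X/R)^2/4$. Hence $(2\pi N)^{-1}\Delta\Phi_t=\mu$ on $\Omega$.

Outside $\Gamma_z$ we have $\omega=1+w/(2k)$. On $\Gamma_z$ we have $|\log|\omega||\lesssim\log(1/t)$, and $\log|1+w/(2k)|$ is bounded for $|X|\ge2C_1R$. So
\[
\big|\log|\det P|-\Phi_t(z)\big|\lesssim\vartheta N+[\Gamma_z]\log\frac1t+[\Gamma_z]^{1/2}\Big(\int_{|X|\le2C_1R}\log^2\Big|1+\frac w{2k}\Big|\,dX\Big)^{1/2}.
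\]
The integral over $z\in\Omega$ of the expression in parentheses is $O(N)$.

Let $e_t(z)$ be a large constant times the sum of this error and $t^{-Cq}[\Gamma_z]$. Then (D3) holds. By \eqref{thin} and the Cauchy-Schwarz inequality, $\int_{\Omega\setminus S_t}e_t\lesssim\eps^{1/4}N$ if $q$ is small enough. So (D2) holds with $a=a_1\min(c_*,1/4)$, and Proposition \ref{prop} completes the proof. \qed

\end{document}
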